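\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem*{question}{Question}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Arcs in homogeneous continua]{A short proof that simply connected homogeneous continua are not separated by arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kallipoliti and Papasoglu proved that an arc cannot separate a locally
connected, simply connected, homogeneous continuum. We give a short proof
based on the winding number. The same idea answers a question of theirs:
no arc separates a homogeneous continuum of dimension at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

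In this paper we give a short and elementary proof of the following theorem
of Kallipoliti and Papasoglu (\cite{KP}).

\begin{theorem}\label{main}
If a homogeneous continuum is locally connected and simply connected, then it
is not separated by any arc.
\end{theorem}

Here a continuum is a compact connected metric space $X$, and $X$ is
homogeneous if its homeomorphisms act transitively on it. An arc is an
embedding $\al:[0,1]\to X$, or its image, and a closed set separates $X$ if
its complement is disconnected. Simply connected means that $X$ is path
connected and that every loop in $X$ is null-homotopic.

The idea is as follows. A separating arc gives a function $X\to\C$ which has
a single zero and winds once along some loop. By homogeneity, this zero is
also an endpoint of a separating arc. A zero at such an endpoint can be
removed, because each of the two closed sides of the arc can be pushed off
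it. We obtain a function which has no zeros and still winds once along the
loop, and this cannot happen in a simply connected space.

The proof in \cite{KP} develops a theory of crossings of separating arcs,
reduces to arcs with exactly two complementary components, and ends with a
subdivision argument in a singular disc. It relies on Alexander's lemma and
on Effros' theorem (\cite{E}). We need none of these. The whole proof of
Theorem \ref{main} is in sections 2 and 3, and simple connectivity enters
only in its last sentence. This suggests returning to Question 1 of
\cite{KP}:

\begin{question}
Can an arc separate a $2$-dimensional, locally connected, homogeneous
continuum?
\end{question}

Krupski (\cite{Kr}) showed that an $n$-dimensional homogeneous continuum is
not separated by a closed set of dimension at most $n-2$, so dimension $2$ is
the critical case. The answer is known to be negative if
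$\check H^2(X;\mathbb{Z})\neq 0$ (\cite{KTV}, \cite{V1}) and, by a theorem of
van Mill and Valov (\cite{MV}), if $X$ is strongly locally homogeneous. Valov
(\cite{V2}) has given a general non-separation theorem, proved with
cohomology membranes and Effros' theorem. It requires the separator to have a
`special base' at some point unless $X$ is strongly locally homogeneous, and
the application to arcs spelled out there is for the latter case. As far as
we know, the question has remained open in general. We answer it in section
4, without assuming local connectedness.

\begin{theorem}\label{general}
No arc separates a homogeneous continuum of dimension at least $2$.
\end{theorem}

Several of our ingredients come from earlier work. Shortening a separating
arc, and moving a point of it into a chosen side by a small homeomorphism,
are steps in both \cite{KP} and \cite{MV}. Lemma \ref{push} is the Baire
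category step in the usual proofs of Effros' theorem (see \cite{A}). The use
of maps to $\C\sm\{0\}$ in separation problems goes back to Borsuk and
Eilenberg (see \cite{Ei}). Formula \eqref{H} is an explicit Mayer--Vietoris
gluing, close in spirit to Proposition 2.3 of \cite{MV}. What we add is the
use of this gluing to remove a zero of a function, in Lemma \ref{zero}.

\section{Preliminaries}

Throughout, $X$ is a homogeneous continuum with metric $d$. The uniform
distance between self-maps of $X$ is also denoted by $d$. We use two textbook
facts. Every continuum with more than one point has a point that does not
separate it (Theorem 6.6 of \cite{N}), so by homogeneity no point separates
$X$. In a locally connected continuum, connected open sets are path connected
(Theorem 8.26 of \cite{N}).

\begin{lemma}\label{push}
Let $O\subset X$ be open, $a\in\overline O$ and $\ep>0$. Then there is a
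homeomorphism $h$ of $X$ with $d(h,\id)<\ep$ and $a\in h(O)$.
\end{lemma}

\begin{proof}
For each $y\in X$ choose a homeomorphism $g_y$ with $g_y(y)=a$. The space of
continuous self-maps of $X$ is separable, so $X$ is a countable union of sets
$E$ such that $d(g_y,g_z)<\ep$ for all $y,z\in E$. By Baire's theorem, the
closure of one such $E$ contains a nonempty open set $W$. Pick
$z\in E\cap W$. The open set $g_z^{-1}(O)$ has $z$ in its closure, so it
meets $W$, and hence contains a point $y\in E$. Put $h=g_y\circ g_z^{-1}$.
Then $d(h,\id)=d(g_y,g_z)<\ep$ and $a=h(g_z(y))\in h(O)$.
\end{proof}

\begin{defin}
A splitting of $X$ is a triple $(\al,U,V)$, where $\al$ is an arc, $U$ and
$V$ are disjoint open sets with $U\cup V=X\sm\al$, and
$\al(0)\in\overline U\cap\overline V$.
\end{defin}

\begin{lemma}\label{zero}
Suppose that $X$ has a splitting. Let $F:X\to\C$ be a continuous function
with exactly one zero $a$, and let $K\subset X\sm\{a\}$ be compact. Then
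there is a continuous $H:X\to\C\sm\{0\}$ such that $|H-F|<|F|$ on $K$.
\end{lemma}

\begin{proof}
By homogeneity there is a splitting $(\al,U,V)$ with $\al(0)=a$. Using
Tietze's theorem, extend $\al^{-1}$ to a continuous $f:X\to[0,1]$, and put
\[
r(x)=\al\big(\min\{1,\,f(x)+d(x,\al)\}\big).
\]
This is a retraction of $X$ onto $\al$ with $r^{-1}(a)=\{a\}$. Let
$r_U:X\to X$ be equal to $r$ on $U$ and to the identity elsewhere, and define
$r_V$ in the same way. These maps are continuous, since $\partial U$ and
$\partial V$ lie in $\al$. For every $x$, the points $r_U(x),r_V(x)$ are the
points $x,r(x)$ in some order. Therefore
\begin{equation}\label{product}
(F\circ r_U)\cdot(F\circ r_V)=F\cdot(F\circ r).
\end{equation}

By Lemma \ref{push} there are homeomorphisms $h,k$, as close to the identity
as we wish, with $a\in h(U)$ and $a\in k(V)$. The images of $r$ and $r_U$
miss $U$, and the image of $r_V$ misses $V$. So none of the maps $h\circ r$,
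$h\circ r_U$, $k\circ r_V$ takes the value $a$, and
\begin{equation}\label{H}
H=\frac{(F\circ h\circ r_U)\cdot(F\circ k\circ r_V)}{F\circ h\circ r}
\end{equation}
is a continuous function $X\to\C\sm\{0\}$. On $K$, both $F$ and $F\circ r$
are bounded away from $0$. By \eqref{product}, $H$ tends to $F$ uniformly on
$K$ as $h,k$ tend to the identity, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $X$ be locally connected and simply connected, and suppose that two
points $u,v$ lie in different components of the complement of an arc $\beta$.
The pairs $s\leq t$ such that $\beta([s,t])$ meets every path from $u$ to $v$
form a nonempty closed subset of $[0,1]^2$. Choose such a pair with $t-s$
least. Then $s<t$, since the complement of a point is connected and hence
path connected. Reparametrizing $\beta|_{[s,t]}$, we get an arc $\al$ such
that
\begin{equation}\label{minimal}
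\text{$\al$ meets every path from $u$ to $v$, and no proper subarc of $\al$ does.}
\end{equation}

Let $U$ be the component of $X\sm\al$ containing $u$, and let $V$ be the
union of the other components. By local connectedness $U$ and $V$ are open.
Since $U$ is path connected, $v\in V$. Each of $\partial U,\partial V$ is a
closed subset of $\al$ that meets every path from $u$ to $v$, so by
\eqref{minimal} it contains $\al(0)$. Thus $(\al,U,V)$ is a splitting.

Let $\al_1=\al([0,\frac12])$ and $\al_2=\al([\frac12,1])$, and define a
continuous function $F:X\to\C$ by
\[
F(x)=d(x,\al_1)-d(x,\al_2)\pm i\,d(x,\al),
\]
with the sign $+$ on $U$ and $-$ elsewhere. Then
$F^{-1}((-\infty,0])=\al_1$ and $F^{-1}([0,\infty))=\al_2$. In particular,
$\al(\frac12)$ is the only zero of $F$. Let $\theta\in(0,\pi)$ and
$\varphi\in(-\pi,0)$ be the arguments of $F(u)$ and $F(v)$.

By \eqref{minimal} there are paths $p_1,p_2$ from $u$ to $v$ such that $p_j$
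misses $\al_j$. Along $p_1$ the function $F$ avoids $(-\infty,0]$, so its
argument changes by $\varphi-\theta$. Along $p_2$ it avoids $[0,\infty)$, so
its argument changes by $\varphi+2\pi-\theta$. Hence, if $\gamma$ is the loop
that follows $p_2$ and returns along $p_1$, then $F\circ\gamma$ winds once
around $0$.

Lemma \ref{zero} gives a continuous $H:X\to\C\sm\{0\}$ with $|H-F|<|F|$ on
$\gamma$. The straight-line homotopy from $F\circ\gamma$ to $H\circ\gamma$
avoids $0$, so $H\circ\gamma$ also winds once around $0$. But $\gamma$ is
null-homotopic in $X$, so $H\circ\gamma$ is null-homotopic in $\C\sm\{0\}$, a
contradiction. \qed

\section{Proof of Theorem \ref{general}}

This section is not needed for Theorem \ref{main}. We use the following facts
about a compact metric space $Y$ (Theorems 1.3.1, 1.2.11 and 1.7.9 of
\cite{En}).
\begin{itemize}
\item[(a)] A finite union of closed zero-dimensional subsets of $Y$ is
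zero-dimensional.
\item[(b)] If $Z\subset Y$ is zero-dimensional, then every point of $Y$ has
arbitrarily small open neighborhoods whose boundaries miss $Z$.
\item[(c)] Suppose that for any two pairs $(A_1,B_1)$, $(A_2,B_2)$ of
disjoint nonempty closed sets there are continuous $f_1,f_2:Y\to\R$ with no
common zero, such that $f_j>0$ on $A_j$ and $f_j<0$ on $B_j$. Then
$\dim Y\leq 1$.
\end{itemize}

Assume that $\dim X\geq2$ and that the complement of an arc $\beta$ is the
union of disjoint nonempty open sets $U_0,V_0$. The arc $\beta$ is nowhere
dense, for otherwise $X$ would be a $1$-manifold by homogeneity. So
$X=\overline{U_0}\cup\overline{V_0}$, and the subset
$S=\overline{U_0}\cap\overline{V_0}$ of $\beta$ separates $X$. Hence $S$ has
at least two points. Let $\al$ be the smallest subarc of $\beta$ containing
$S$, and put
\[
U=X\sm(\al\cup\overline{V_0})\supset U_0,\qquad
V=X\sm(\al\cup\overline{U_0})\supset V_0 .
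\]
Then $(\al,U,V)$ is a splitting and $U\cup V$ is dense. We write $a=\al(0)$.

We will verify the condition in (c). Lemmas \ref{base} and \ref{finite}
provide functions with finitely many common zeros, and Lemma \ref{local}
removes these zeros.

\begin{lemma}\label{base}
Every point of $X$ has arbitrarily small open neighborhoods whose boundaries
lie in finite unions of arcs.
\end{lemma}

\begin{proof}
Write $x\sim y$ if no homeomorphism of $X$ takes one of these points into $U$
and the other into $V$. This relation is reflexive, symmetric and preserved
by homeomorphisms. To see that it is transitive, let $g$ be a homeomorphism
with $g(x)\in U$ and $g(z)\in V$, and let $y$ be any point. Since $U\cup V$
is dense, Lemma \ref{push} lets us perturb $g$ so that in addition
$g(y)\in U\cup V$. Then $y\not\sim x$ or $y\not\sim z$.

Let $Z$ be the class of $a$. If $y\in U$, Lemma \ref{push} gives a
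homeomorphism that moves $a$ into $V$ and keeps $y$ in $U$, so $y\notin Z$.
The same holds if $y\in V$, and so $Z\subset\al$. A homeomorphism taking $a$
to a point of $Z$ maps $Z$ onto itself, so $Z$ is homogeneous. If $Z$
contained a subarc of $\al$, every point of $Z$ would then have a
neighborhood in $Z$ homeomorphic to $\R$, which is impossible for the
endpoint $a$. Hence $Z$ is zero-dimensional.

By (b), $a$ has an arbitrarily small open neighborhood $W$ with
$\partial W\cap Z=\emptyset$. For each $y\in\partial W$ there is a
homeomorphism $g$ such that one of $g(U),g(V)$ contains $a$ and does not have
$y$ in its closure. The boundary of this set lies in the arc $g(\al)$. By
compactness there are finitely many such sets $O_1,\dots,O_n$ with
$\partial W\cap\overline{O_1}\cap\dots\cap\overline{O_n}=\emptyset$. The
boundary of $W\cap O_1\cap\dots\cap O_n$ then lies in
$\partial O_1\cup\dots\cup\partial O_n$. This proves the lemma for $a$, and
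by homogeneity for every point.
\end{proof}

\begin{lemma}\label{finite}
Let $Y\subset X$ be a union of arcs $J_1,\dots,J_n$. In the space $Y$, every
point has arbitrarily small open neighborhoods with finite boundary.
\end{lemma}

\begin{proof}
Let $Z$ consist of the endpoints of the arcs and, for all $i,j$, of the
boundary points of $J_i\cap J_j$ relative to $J_i$. This is a finite union of
closed nowhere dense subsets of arcs, so it is zero-dimensional by (a). If
$y\in Y\sm Z$, then all the arcs $J_i$ through $y$ coincide near $y$, so $y$
has a neighborhood in $Y$ homeomorphic to $\R$. Given any point of $Y$, use
(b) to choose a small open neighborhood $W$ with
$\partial W\cap Z=\emptyset$. Cover $\partial W$ by finitely many small open
intervals of $Y$, each with two boundary points. The union of $W$ and these
intervals has finite boundary.
\end{proof}

\begin{lemma}\label{local}
Let $F:X\to\C$ be continuous, and let $N$ be an open set containing exactly
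one zero of $F$. Then there is a continuous $G:X\to\C$ which equals $F$
outside $N$ and has no zero in $N$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that the zero is $a$. Let $r,r_U,r_V,h,k$ be as
in the proof of Lemma \ref{zero}. The first three maps fix $a$, so $a$ has an
open neighborhood $W$ such that $\overline W$ and its images under these maps
lie in $N$. If $h,k$ are close enough to the identity, then $h\circ r$,
$h\circ r_U$ and $k\circ r_V$ map $\overline W$ into $N\sm\{a\}$. So
\eqref{H} defines a continuous function $H:\overline W\to\C\sm\{0\}$. Neither
$F$ nor $F\circ r$ vanishes on $\partial W$, so by \eqref{product} we may
also arrange that $|H-F|<|F|$ on $\partial W$.

Choose a continuous $\lambda:\overline W\to[0,1]$ which is $0$ on
$\partial W$ and $1$ on the closed set where $|H-F|\geq|F|$. Put
$G=F+\lambda(H-F)$ on $\overline W$ and $G=F$ elsewhere. At each point of
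$\overline W$ either $G=H$ or $|G-F|<|F|$, so $G$ does not vanish there.
\end{proof}

We can now finish the proof of Theorem \ref{general}. Let $(A_1,B_1)$ and
$(A_2,B_2)$ be pairs of disjoint nonempty closed subsets of $X$. By Lemma
\ref{base} and compactness, there is an open set $O_1\supset A_1$ whose
closure misses $B_1$ and whose boundary lies in a finite union of arcs $Y$.
Likewise, by Lemma \ref{finite}, there is a relatively open subset $O_2$ of
$Y$ which contains $A_2\cap Y$, whose closure misses $B_2$, and whose
boundary in $Y$ is finite. Put
\begin{align*}
f_1(x)&=d(x,X\sm O_1)-d(x,\overline{O_1}),\\
f_2(x)&=d\big(x,B_2\cup(Y\sm O_2)\big)-d\big(x,A_2\cup\overline{O_2}\big).
\end{align*}
Then $f_j>0$ on $A_j$ and $f_j<0$ on $B_j$. The zeros of $f_1$ lie in $Y$,
and the zeros of $f_2$ in $Y$ lie in the boundary of $O_2$. So $f_1+if_2$ has
finitely many zeros, none of them in $A_1\cup B_1\cup A_2\cup B_2$. By Lemma
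\ref{local} we can remove them one at a time without changing the function on
these four sets. The real and imaginary parts of the resulting function
satisfy the condition in (c). Hence $\dim X\leq1$, a contradiction. \qed

\end{document}
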